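\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\bm}[1]{\mbox{\boldmath${#1}$}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}
\title{Mixing of the $P$-Wave Charmed-Strange Mesons from Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ${}^1P_1$--${}^3P_1$ mixing angle $\theta$ of $D_{s1}(2460)$ and $D_{s1}(2536)$ in a constituent quark model coupled to two-meson channels. The interquark potentials and the strength of the coupling are left arbitrary. We assume that the coupling does not act on the spin of the charmed quark and that the $D^*K$ vertex varies within a wide, specified band near threshold. A dispersion relation then bounds the departure of $\theta$ from its heavy-quark value from above and from below, in terms of measured masses and the $S$-wave width and $D/S$ phase of $D_{s1}(2536)\to D^*K$. The departure lies between $3.6^\circ$ and $5.6^\circ$. With the quark-model sign of the decay vertices, $\theta=-59.4^\circ\pm1.0^\circ\pm0.5^\circ$, where the first uncertainty covers all allowed vertices and the second is experimental. The effective spin-spin matrix element, previously found to lie between $8$ and $49$~MeV, becomes $-4.3\pm1.5\pm0.9$~MeV, in agreement with the expectation from charmonium.
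\end{abstract}
\maketitle

\section{Introduction}

The Belle and Belle II collaborations have just observed the decay $D_{s1}(2460)\to D_s^*\gamma$ \cite{belle26}. They measured
\begin{equation}
\label{Rexp}
R\equiv\frac{\Gamma(D_{s1}(2460)\to D_s^*\gamma)}{\Gamma(D_{s1}(2460)\to D_s\gamma)}=0.74\pm0.05\pm0.06 .
\end{equation}
This ratio has long served as a measure of the angle $\theta$ by which the ${}^1P_1$ and ${}^3P_1$ states are mixed in $D_{s1}(2460)$ and $D_{s1}(2536)$. In the heavy-quark limit $\theta$ equals $\theta_0=-\arctan\sqrt2=-54.7^\circ$. We write $\theta=\theta_0+\phi$.

Yamada, Suzuki, Kazuyama and Kimura \cite{yamada} showed that $\theta$ and the four $P$-state masses fix the matrix elements of all the spin-dependent interactions, whatever their radial forms. From the electric-dipole formula $R=0.39\tan^2\theta$ and the data of the time they obtained $\theta=-45.4^\circ$, with a range from $-52.9^\circ$ to $-29.0^\circ$. Their spin-spin matrix element ranged from $7.9$ to $48.5$~MeV, although scaling from charmonium led them to expect about $-3$~MeV. They left aside the coupling to decay channels.

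With Eq.~(\ref{Rexp}) the same formula gives $\theta=-54.1^\circ\pm1.4^\circ$. The experimental paper uses $R=0.58\tan^2\theta$ from Close and Swanson \cite{close05} and finds $|\theta|=48.4^\circ\pm1.5^\circ$. The choice of formula thus matters more than the experimental error. Moreover, the two quark charges nearly cancel in the dipole moment, and Bondar and Milstein \cite{bondar25} have shown that the relativistic corrections are as large as the dipole term.

The decay $D_{s1}(2536)\to D^*K$ offers another route, because its $S$-wave amplitude vanishes at $\phi=0$ \cite{isgur91}. The difficulty is that the $S$-wave width measures the product of $\phi$ and an unknown coupling. For this reason the recent analysis of Yu and Geng \cite{yu26} relies on the $D$-wave width, and arrives at $|\phi|\lesssim22.0^\circ$ from Belle data and $|\phi|\lesssim14.6^\circ$ from LHCb data. Coupled-channel calculations \cite{badalian08,coito11,wu12,yang22} adopt specific models of the coupling. The closest to the present work is that of Wu and Zhao \cite{wu12}, who used a unitary two-state propagator with chiral-quark-model vertices. They found a departure of $12.3^\circ$ for the lower state and a complex mixing for the upper state. From the width of the latter they extracted a departure of about $3^\circ$ of either sign.

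The purpose of this paper is to eliminate the unknown coupling. The coupling that produces the $S$-wave decay also makes the $D^*K$ pair rescatter. The rescattering phase has been measured, since it is the relative phase of the $S$- and $D$-wave amplitudes \cite{belle08,lhcb23}. We show that this phase and the position of $D_{s1}(2460)$ confine $|\phi|$ to an interval $2^\circ$ wide. As in Ref.~\cite{yamada}, no potential, wave function or quark mass has to be specified. The tools are the standard treatment of a level coupled to a continuum \cite{fano61} and Watson's theorem \cite{watson52}. The idea of relating a bound state to the nearby continuum through its normalization is due to Weinberg \cite{weinberg65}; see also F\"aldt and Wilkin \cite{faldt97}. To our knowledge the resulting bounds on the mixing angle are new.

In Sec.~II we define the Hamiltonian, derive the bounds and evaluate the matrix elements. Section III examines the assumptions and returns to the radiative decays. Section IV contains a discussion and a summary. The data are collected in Table~\ref{data}.

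\begin{table}[h]
\caption{\label{data} Data on the $P$-wave charmed-strange mesons. The lower part refers to $D_{s1}(2536)$. The last entry serves only as a check.}
\begin{tabular}{lcc}
\hline
Quantity & Value & Ref.\\
\hline
$M(0^+)$, mass of $D_{s0}^*(2317)$ & $2317.8\pm0.5$ MeV & \cite{pdg}\\
$M_-$, mass of $D_{s1}(2460)$ & $2459.5\pm0.6$ MeV & \cite{pdg}\\
$M_+$, mass of $D_{s1}(2536)$ & $2535.11\pm0.06$ MeV & \cite{pdg}\\
$M(2^+)$, mass of $D_{s2}^*(2573)$ & $2569.1\pm0.8$ MeV & \cite{pdg}\\
\hline
Total width $\Gamma$ & $0.92\pm0.05$ MeV & \cite{babar11}\\
Branching fraction to $D^{*0}K^+$ & $0.359\pm0.048\pm0.035$ & \cite{bes24}\\
$\Gamma(D^{*+}K^0)/\Gamma(D^{*0}K^+)$ & $0.85\pm0.12$ & \cite{pdg}\\
$S$-wave fraction in $D^{*+}K^0$ & $0.72\pm0.05\pm0.01$ & \cite{belle08}\\
$S$-wave fraction in $D^{*0}K^+$ & $0.55\pm0.07\pm0.03$ & \cite{lhcb23}\\
$D/S$ phase $\eta$ in $D^{*+}K^0$ & $43.8^\circ\pm1.7^\circ\pm0.6^\circ$ & \cite{belle08}\\
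$D/S$ phase in $D^{*0}K^+$ & $40^\circ\pm6^\circ$ & \cite{lhcb23}\\
\hline
\end{tabular}
\end{table}

\section{Hamiltonian and Bounds on the Mixing Angle}

In the $c\bar s$ sector we take the Hamiltonian of Ref.~\cite{yamada},
\begin{equation}
\label{H}
H_{c\bar s}=H_0+{\bm S}_s\cdot{\bm S}_cV_S+S_{12}V_T+{\bm L}\cdot({\bm S}_s+{\bm S}_c)V_{LS}^{(+)}+{\bm L}\cdot({\bm S}_s-{\bm S}_c)V_{LS}^{(-)} ,
\end{equation}
where $H_0$ is spin-independent and the four potentials are arbitrary functions of the interquark distance. Let $M_0$, $v_S$, $v_T$, $v_{LS}$ and $\Delta$ be the expectation values of $H_0$, $V_S$, $V_T$, $V_{LS}^{(+)}$ and $V_{LS}^{(-)}$ in the lowest $P$-state. Then
\begin{equation}
\label{J02}
M(0^+)=M_0+\tfrac14v_S-2v_{LS}-4v_T ,\qquad M(2^+)=M_0+\tfrac14v_S+v_{LS}-\tfrac25v_T ,
\end{equation}
and the $J=1$ mass matrix in the basis $({}^1P_1,{}^3P_1)$ is
\begin{equation}
\label{J1}
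\begin{pmatrix} M_0-\frac34v_S & \sqrt2\,\Delta\\ \sqrt2\,\Delta & M_0+\frac14v_S-v_{LS}+2v_T\end{pmatrix}.
\end{equation}
Its lower eigenvector is $(\cos\theta,\sin\theta)$. The combinations
\begin{equation}
\label{ab}
|a\rangle=\frac{|{}^1P_1\rangle-\sqrt2\,|{}^3P_1\rangle}{\sqrt3},\qquad
|b\rangle=\frac{\sqrt2\,|{}^1P_1\rangle+|{}^3P_1\rangle}{\sqrt3}
\end{equation}
have $j=1/2$ and $j=3/2$, where ${\bm j}={\bm J}-{\bm S}_c$. We denote the real number $\langle a|H_{c\bar s}|b\rangle$ by $\epsilon$.

We now couple $|a\rangle$ and $|b\rangle$ to other states under three assumptions.

(i) Apart from $\epsilon$, the Hamiltonian conserves $j$. In particular, light-quark pair creation does not act on the spin of the charmed quark. A $D^*K$ pair with $J^P=1^+$ has $j=1/2$ in the $S$-wave and $j=3/2$ in the $D$-wave. Hence the $S$-wave couples to $|a\rangle$ and the $D$-wave to $|b\rangle$.

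(ii) Below the $D_s^*\eta$ threshold, $E_*=2660.1$~MeV, the only other states are $D^{*0}K^+$ and $D^{*+}K^0$, with thresholds $E_1=2500.5$~MeV and $E_2=2507.9$~MeV. Their couplings respect isospin, and they scatter only through $|a\rangle$ and $|b\rangle$. A direct attraction is added in Sec.~III. Above $E_*$ there may be any discrete or continuum states, coupled with any strength.

(iii) Below $E_*$ the energy dependence of the $S$-wave vertex obeys the inequality (\ref{band}) given below.

We work to lowest order in $\epsilon$ and in the small $D$-wave width. The coupling of $|a\rangle$ to the continuum is kept to all orders.

At $\epsilon=0$ the two mesons are dressed states $|A\rangle$ and $|B\rangle$ with $j=1/2$ and $3/2$. Their masses are $M_-$ and $M_+$ up to terms of order $\epsilon^2$. Put $\langle a|A\rangle=\sqrt Z$, $\langle b|B\rangle=\sqrt{Z_b}$ and $\delta M=M_+-M_-=75.6$~MeV. To first order the lower meson acquires the component $\phi\,|B\rangle$, with
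\begin{equation}
\label{phi}
\phi=-\frac{\langle B|H|A\rangle}{\delta M}=-\frac{\epsilon\sqrt{ZZ_b}}{\delta M}.
\end{equation}
This defines $\theta=\theta_0+\phi$ as the mixing angle of the dressed states. It reduces to the angle of Eq.~(\ref{J1}) when the continuum is decoupled.

The propagator of $|a\rangle$ at $\epsilon=0$ is $\langle a|(E-H)^{-1}|a\rangle=1/F(E)$, where
\begin{equation}
\label{F}
F(E)=E-m_a+G(E),\qquad G(E)=\int\frac{d\sigma(E')}{E'-E-i0}.
\end{equation}
Here $m_a$ is the bare mass, and $d\sigma\ge0$ is the squared coupling of $|a\rangle$ to the other states of energy $E'$. The bound state satisfies $F(M_-)=0$ and $F'(M_-)=1/Z$. We introduce
\begin{equation}
x=\frac{E'-M_-}{\delta M},\qquad dP=\frac{Z\,d\sigma(E')}{(E'-M_-)^2},\qquad \int dP=1-Z\le1 .
\end{equation}
Thus $dP$ is the probability distribution of the components of $|A\rangle$ other than $|a\rangle$. Subtracting $F(M_-)=0$ from $F(M_+)$ removes the bare mass and gives
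\begin{equation}
\label{w}
w\equiv\frac{ZF(M_+)}{\delta M}=Z+\int\frac{x\,dP}{x-1-i0}=1+\int\frac{dP}{x-1-i0}.
\end{equation}

The complex number $w$, for which $\im w>0$, governs the decay of the upper meson. By the golden rule, the $S$-wave width summed over the two charge modes is
\begin{equation}
\Gamma_S=-2\epsilon^2Z_b\im\frac1{F(M_+)}=\frac{2\epsilon^2ZZ_b}{\delta M}\,\frac{\im w}{|w|^2}.
\end{equation}
The unknown quantities $\epsilon$, $Z$ and $Z_b$ appear in the same combination as in Eq.~(\ref{phi}). Therefore
\begin{equation}
\label{sumrule}
\phi^2=u(w)\,\frac{\Gamma_S}{\delta M},\qquad u(w)=\frac{|w|^2}{2\im w}.
\end{equation}
Next let $g_S$ and $g_D$ be the real vertices for $a\to D^*K$ and $b\to D^*K$ in one charge mode at the energy $M_+$. The decay amplitudes are ${\cal A}_S=\sqrt{Z_b}\,\epsilon g_S/F(M_+)$ and ${\cal A}_D=\sqrt{Z_b}\,g_D$, so that
\begin{equation}
\label{DS}
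\frac{{\cal A}_D}{{\cal A}_S}=\frac{g_D}{g_S}\,\frac{\delta M}{Z\epsilon}\,w .
\end{equation}
Experiment gives the phase of this ratio as $\pm\eta$. Since the coefficient of $w$ is real, $\arg w$ is either $\eta$ or $\pi-\eta$.

It remains to bound the size of $w$. Let $x_1$, $x_2$ and $x_*$ correspond to $E_1$, $E_2$ and $E_*$. For $x<x_*$ we separate the threshold factors and write
\begin{equation}
\label{density}
\frac{dP}{dx}=\frac{\im w}{\pi}\sum_{i=1}^2\beta_i\,\frac{s_i(x)f_i(x)}{x^2},\qquad s_i(x)=\sqrt{\frac{x-x_i}{1-x_i}},
\end{equation}
with $s_i=0$ below $x_i$. The function $f_i$ is the squared vertex, normalized to $f_i(1)=1$, and it includes any relativistic correction to the phase space. The weight $\beta_i$ is the share of mode $i$ in $\Gamma_S$. By isospin the weights are proportional to the decay momenta, 167 and 149~MeV. The prefactor is fixed by the imaginary part of Eq.~(\ref{w}). Assumption (iii) is
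\begin{equation}
\label{band}
|\ln f_i(x)|\le|\ln x|\qquad\mbox{for}\quad x_i<x<x_* .
\end{equation}
It allows the squared vertex to rise or fall by a factor of more than four within 160~MeV of threshold. For a relative momentum $q$, it admits the form factor $\exp(-q^2/\Lambda^2)$ with any $\Lambda\ge0.46$~GeV and the form factor $1/(q^2+\Lambda^2)$ with any $\Lambda\ge0.38$~GeV. It also admits the pointlike chiral vertex, which is proportional to the kaon energy.

Define the integrals
\begin{equation}
I_n^{(i)}=\frac1\pi\,{\rm P}\!\!\int_{x_i}^{x_*}\frac{s_i(x)\,x^{n-2}}{x-1}\,dx,\qquad
N_n^{(i)}=\frac1\pi\int_{x_i}^{x_*}s_i(x)\,x^{n-2}\,dx .
\end{equation}
By Eq.~(\ref{band}), both $f_i-1/x$ and $x-f_i$ have the sign of $x-1$ wherever they do not vanish. In the real part of the last integral of Eq.~(\ref{w}), the region $x\ge x_*$ contributes a nonnegative amount. Dropping that region and replacing $f_i$ by $1/x$ can only decrease the integral. Hence
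\begin{equation}
\label{lower}
\re w\ge1+B_-\im w,\qquad B_-=\sum_i\beta_iI_{-1}^{(i)} .
\end{equation}
For the opposite bound put $c=1/(x_*-1)$. Because the total probability is at most one,
\begin{equation}
\re w-1-c\le{\rm P}\!\!\int\left(\frac1{x-1}-c\right)dP .
\end{equation}
The bracket is nonpositive for $x\ge x_*$ and has the sign of $x-1$ for $x<x_*$. Dropping the region $x\ge x_*$ and replacing $f_i$ by $x$ can therefore only increase this integral, and
\begin{equation}
\label{upper}
\re w\le1+c+B_+\im w,\qquad B_+=\sum_i\beta_i\left(I_1^{(i)}-cN_1^{(i)}\right).
\end{equation}

The integrals are elementary. Substitute $x=x_i/\cos^2t$, and let $\cos^2\alpha=x_i$, $\cos^2T=x_i/x_*$ and $C=2/(\pi\tan\alpha)$. Omitting the channel label, we find
\begin{eqnarray}
&&I_1=C\left[T-\tan\alpha\;{\rm artanh}\frac{\tan\alpha}{\tan T}\right],\qquad I_n=I_{n+1}-N_n,\nonumber\\
&&N_1=C(\tan T-T),\qquad N_0=C\,\frac{2T-\sin2T}{4x_i},\qquad N_{-1}=C\,\frac{4T-\sin4T}{32x_i^2}.
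\end{eqnarray}
With $x_*=2.653$ and $c=0.605$ their values are
\begin{equation}
\begin{array}{c|cccccc}
 & x_i & \beta_i & I_1 & N_1 & N_0 & N_{-1}\\ \hline
D^{*0}K^+ & \;0.543\; & \;0.53\; & \;0.443\; & \;0.604\; & \;0.446\; & \;0.394\;\\
D^{*+}K^0 & 0.640 & 0.47 & 0.610 & 0.608 & 0.417 & 0.331
\end{array}
\end{equation}
and thus $B_-=-0.276$ and $B_+=0.155$.

The choice $\arg w=\pi-\eta$ would mean $\re w=-1.04\im w$, which contradicts Eq.~(\ref{lower}). So $\arg w=\eta$. It follows that $\im w=\tan\eta\,\re w$ and $u=\re w/\sin2\eta$. Equations (\ref{sumrule}), (\ref{lower}) and (\ref{upper}) now give our main result,
\begin{equation}
\label{main}
\frac{1}{1-B_-\tan\eta}\;\le\;\frac{\delta M\sin2\eta}{\Gamma_S}\,\phi^2\;\le\;\frac{1+c}{1-B_+\tan\eta}.
\end{equation}
Every quantity here other than $\phi$ is measured or is a known function of meson masses. Numerically,
\begin{equation}
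\label{mainnum}
0.79\,\frac{\Gamma_S}{\delta M}\le\phi^2\le1.89\,\frac{\Gamma_S}{\delta M}.
\end{equation}
The error of $\eta$ changes these coefficients by less than 2\%.

From Table~\ref{data},
\begin{equation}
\Gamma_S=0.92\times0.359\times(0.55+0.85\times0.72)\ \mbox{MeV}=0.384\pm0.078\ \mbox{MeV},
\end{equation}
where the errors are added in quadrature. Consequently
\begin{equation}
\label{window}
3.6^\circ\le|\phi|\le5.6^\circ ,
\end{equation}
with an experimental error of 10\% on each end. If the vertex does not increase with energy, $f_i$ may be replaced by 1 instead of $x$ in the derivation of Eq.~(\ref{upper}). Then $B_+$ becomes $\sum_i\beta_i(I_0^{(i)}-cN_0^{(i)})=-0.173$, and the upper end drops to $4.8^\circ$.

The sign of $\phi$ requires one more input, the sign of $g_D/g_S$. In the convention of Ref.~\cite{belle08}, ${\cal A}_D/{\cal A}_S=\sqrt2(z-1)/(1+2z)$, where $z$ is the ratio of the amplitudes for a transverse and a longitudinal $D^*$. For a pure ${}^1P_1$ state the ratio of the $D$- and $S$-wave vertices is $\sqrt2g_D/g_S$, by Eq.~(\ref{ab}). The light antiquark emits a kaon of momentum ${\bm q}$ and energy $\omega$ through the axial coupling ${\bm\sigma}\cdot({\bm q}-\omega\dot{\bm r})e^{-i{\bf q}\cdot{\bf r}}$. Between a $P$-state and an $S$-state we have $\dot{\bm r}\to-i\omega{\bm r}$. To first order in ${\bm r}$ the operator is then
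\begin{equation}
i\left[\omega^2\,{\bm\sigma}\cdot{\bm r}-({\bm\sigma}\cdot{\bm q})({\bm q}\cdot{\bm r})\right].
\end{equation}
Each Cartesian component of ${\bm\sigma}$ turns the spin singlet into the triplet polarized along the same axis. Hence $z=\omega^2/(\omega^2-q^2)$ for any radial wave functions, and
\begin{equation}
\label{sign}
\frac{g_D}{g_S}=\frac{q^2}{3\omega^2-q^2}>0 .
\end{equation}
We adopt only the sign of this long-wavelength result. The ${}^3P_0$ model gives the same sign \cite{ackleh96}, and so does the measured $D/S$ ratio of the ${}^1P_1$ decay $b_1\to\omega\pi$ \cite{pdg}. The measured ${\cal A}_D/{\cal A}_S$ and $w$ both have positive real parts, so Eq.~(\ref{DS}) implies $\epsilon>0$ and $\phi<0$. We obtain
\begin{equation}
\label{theta}
\theta=-59.4^\circ\pm1.0^\circ\pm0.5^\circ .
\end{equation}
The first uncertainty is the whole interval (\ref{window}), and the second is experimental.

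We finally turn to the matrix elements. We require Eqs.~(\ref{J02}) and (\ref{J1}) to reproduce the four observed masses and $\theta$, exactly as in Ref.~\cite{yamada}. The parameters so defined are effective ones, which include the mass shifts due to the continuum. Solving for them gives $M_0=2512.3$~MeV and, in MeV,
\begin{eqnarray}
\label{elements}
&&v_S=19.94+50.41\cos2\theta,\qquad v_{LS}=59.83-9.45\cos2\theta,\nonumber\\
&&v_T=19.95+7.88\cos2\theta,\qquad \Delta=-26.73\sin2\theta .
\end{eqnarray}
Table~\ref{results} compares the results with those based on the radiative decays.

\begin{table}[h]
\caption{\label{results} Mixing angle and matrix elements (in MeV). In the first row the uncertainties are the range allowed by Eq.~(\ref{main}) and the experimental error. The other rows carry experimental errors only. The matrix elements of the last two rows are central values calculated from Eq.~(\ref{elements}).}
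\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccccc}
\hline
 & $\theta$ (degrees) & $v_S$ & $v_{LS}$ & $v_T$ & $\Delta$\\
\hline
This work & $-59.4\pm1.0\pm0.5$ & \ $-4.3\pm1.5\pm0.9$ & \ $64.4\pm0.3\pm0.4$ & \ $16.2\pm0.2\pm0.2$ & \ $23.4\pm0.4\pm0.3$\\
Yamada {\it et al.} \cite{yamada} & $-45.4^{+16.4}_{-7.5}$ & $21.0^{+27.5}_{-13.1}$ & $61.4^{-5.2}_{+2.5}$ & $19.7^{+4.3}_{-2.1}$ & $26.9^{-4.1}_{-1.0}$\\
Their formula, new $R$ & $-54.1\pm1.4$ & $4.3$ & $62.8$ & $17.5$ & $25.4$\\
Belle, Belle II \cite{belle26} & $-48.4\pm1.5$ & $14.0$ & $61.0$ & $19.0$ & $26.5$\\
\hline
\end{tabular}
\end{table}

\section{Validity of the Assumptions}

First, we have treated the mixing perturbatively and $D_{s1}(2536)$ as narrow. The expansion parameters are $\phi^2\lesssim0.01$ and $\Gamma/(M_+-E_2)\approx0.03$. We have also neglected the effect of the three-body, radiative and isospin-violating channels on $F(E)$. The $D^*K$ branching fractions in Table~\ref{data} add up to about 66\%. If they should prove to saturate the width, both ends of Eq.~(\ref{window}) would be multiplied by 1.23.

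Secondly, we have attributed the phase $\eta$ to rescattering. This can be tested in three ways.
\begin{itemize}
\item Equation (\ref{DS}) requires the same phase in the two charge modes. The last two entries of Table~\ref{data} agree.
\item The nonresonant $S$-wave $S$-matrix has the eigenvalue $F^*/F$, so the $D^*K$ phase shift at $M_+$ must be $-\eta\approx-44^\circ$. Two analyses of lattice spectra in Ref.~\cite{torres15} give scattering lengths and effective ranges of $(-0.9\pm0.3,\,-0.3\pm0.4)$~fm and $(-1.3\pm0.6,\,-0.1\pm0.2)$~fm. At the mean decay momentum their central values correspond to $-34^\circ$ and $-45^\circ$, with errors of order $10^\circ$.
\item For a constant vertex, $Z=0$ and a common threshold, Eq.~(\ref{w}) gives $w=2e^{i\alpha}\cos\alpha$. The mean threshold then yields $\eta=40^\circ$ with no free parameter, and $|\phi|=4.5^\circ$.
\end{itemize}

Thirdly, $D^*$ and $K$ may attract each other directly. Let us add a separable attraction with the same form factor as the coupling to $|a\rangle$. It replaces $G$ in $F$ by $G/(1-\lambda G)$, where we take $0\le\lambda G(M_-)<1$. It also multiplies ${\cal A}_S$ by $1/[1-\lambda G(M_+)]$. Equation (\ref{sumrule}) is unchanged. With
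\begin{equation}
w_0=\frac{G(M_+)-G(M_-)}{\delta M\,G'(M_-)},\qquad
\xi=\frac{\lambda\,\delta M\,G'(M_-)}{1-\lambda G(M_-)}\ge0,\qquad Y=1-Z-Z\xi ,
\end{equation}
the subtraction that led to Eq.~(\ref{w}) now gives
\begin{equation}
w=Z+\frac{(1-Z)w_0}{1-\xi w_0}=\frac{Z+Yw_0}{1-\xi w_0}.
\end{equation}
Since $1-\lambda G(M_+)=[1-\lambda G(M_-)](1-\xi w_0)$, the denominator cancels in ${\cal A}_S$. The measured phase is therefore that of $Z+Yw_0$. We assume $Y>0$, which says that the attraction does not reverse the sign of the phase, as the lattice results indicate. Then $\tilde w=(Z+Yw_0)/(Z+Y)$ has the form (\ref{w}) with the original functions $f_i$, and it obeys Eqs.~(\ref{lower}) and (\ref{upper}). From $\im w=(1-Z)\im w_0/|1-\xi w_0|^2$ we get
\begin{equation}
u(w)=(Z+Y)\,\frac{Y}{1-Z}\,u(\tilde w)\le u(\tilde w).
\end{equation}
The upper bound in Eq.~(\ref{main}) and the sign of $\phi$ thus remain valid.

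A lower bound survives for any direct interaction, provided that the density distorted by it still has the form (\ref{density}) and satisfies Eq.~(\ref{band}). In that case Eq.~(\ref{lower}) holds for $w$ itself. The points with $u(w)<h$ form the disc $|w-ih|<h$. This disc lies outside the half-plane (\ref{lower}) when $1+B_-h\ge h\sqrt{1+B_-^2}$. Hence
\begin{equation}
u(w)\ge B_-+\sqrt{1+B_-^2}=0.76
\end{equation}
regardless of the phase, to be compared with 0.79 in Eq.~(\ref{mainnum}).

Fourthly, assumption (i) is a property of the usual decay models and is not exact in QCD. Closed channels that violate $j$, such as $DK^*$, add a real term to $\epsilon$. Its constant part is covered by our treatment, but its variation between $M_-$ and $M_+$ is not. Also, the $S$-wave vertex may couple to $|a\rangle+\gamma|b\rangle$, with $\gamma$ of order $1/m_c$. The angle $\phi$ would then be counted from $\theta_0+\gamma$. We have no bound on $\gamma$, which is formally of the same order as $\phi$. The uncertainties in Eq.~(\ref{theta}) do not include these effects.

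Finally, Eq.~(\ref{theta}) disagrees with the angles extracted from $R$. Inserted in the dipole formula it gives $R=1.11$, well above Eq.~(\ref{Rexp}). To see how much weight this carries, let us keep the magnetic moments of the quarks, as in Refs.~\cite{karl80,bondar25}. For a circularly polarized photon of momentum $k$ along the $z$-axis, the part of the transition operator linear in ${\bm r}$ is proportional to $(r_x-ir_y)/\sqrt2+2\sqrt2\,r_z(\rho_sS_s^-+\rho_cS_c^-)$. Here $S^-$ lowers a spin and
\begin{equation}
\rho_\pm\equiv\rho_s\pm\rho_c=\frac{k}{4(m_c-2m_s)}\left(\frac{m_c}{m_s}\mp\frac{2m_s}{m_c}\right).
\end{equation}
Up to a common radial integral, the amplitude for $D_s\gamma$ is $\cos\theta-\sqrt2\rho_-\sin\theta$. The two helicity amplitudes for $D_s^*\gamma$ are $(1+2\rho_+^*)\sin\theta/\sqrt2$ and $(\sin\theta-2\sqrt2\rho_-^*\cos\theta)/\sqrt2$, where the asterisk means $k=323$~MeV in place of $442$~MeV. Thus
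\begin{equation}
R=0.39\;\frac{(1+2\rho_+^*)^2\tan^2\theta+(\tan\theta-2\sqrt2\rho_-^*)^2}{2\,(1-\sqrt2\rho_-\tan\theta)^2}.
\end{equation}
For $m_s=419$~MeV and $m_c=1628$~MeV \cite{godfrey85}, our angle gives $R=0.54$, and the measured ratio would give $\theta=-78^\circ$. This single correction moves the prediction from one side of the measurement to the other. It is not a complete calculation, and we do not claim to reproduce $R$. It does show that the dipole formula cannot fix $\theta$ to within a few degrees.

\section{Discussion and Summary}

We have extended the potential-independent analysis of the $P$-wave charmed-strange mesons to include their coupling to decay channels. Under assumptions (i)--(iii), the mixing angle obeys the two-sided inequality (\ref{main}) for any potentials, any coupling strength and any spectrum above the $D_s^*\eta$ threshold. Present data give $3.6^\circ\le|\phi|\le5.6^\circ$, where the same decays had previously given $|\phi|\lesssim14.6^\circ$ \cite{yu26}. The interference of the $S$- and $D$-waves, combined with the sign (\ref{sign}), selects $\theta\approx-59.4^\circ$ rather than $-50.1^\circ$. The ${}^3P_1$ fraction $\sin^2\theta$ of $D_{s1}(2460)$ is then about 74\%, and $D_{s1}(2536)$ is mainly ${}^1P_1$.

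These statements concern the dressed states. They do not require $D_{s1}(2460)$ to be mostly $c\bar s$, since $Z$ may be arbitrarily small. The angle within its bare $c\bar s$ component, which is the quantity calculated in Ref.~\cite{wu12}, depends on $Z$ and is not fixed by our argument.

Two features of one-gluon exchange, neither of which was used as input, agree with the result. The first is the short range of the spin-spin interaction. We find $v_S=-4.3\pm1.5\pm0.9$~MeV, close to the $-3$~MeV estimated from charmonium in Ref.~\cite{yamada}, so the large positive value found there is no longer needed. The second is the mixing matrix element itself. For a Coulombic vector potential, Cahn and Jackson \cite{cahn03} write the interactions of the charmed-quark spin as $\tau(4{\bm L}\cdot{\bm S}_c+S_{12})$. In the basis (\ref{ab}) this gives $\epsilon=2\sqrt2\,\tau/3$ and a splitting $64\tau/15$ of the $j=3/2$ doublet. The observed splitting of 34~MeV implies $\epsilon=+7.5$~MeV. We find $\epsilon\sqrt{ZZ_b}$ between $+4.8$ and $+7.4$~MeV, with the same sign and a comparable size.

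The experimental error of $\theta$ comes mainly from the absolute branching fraction of $D_{s1}(2536)\to D^*K$, and a better measurement of it would reduce that error directly. A more precise $D/S$ phase in the $D^{*0}K^+$ mode, or a lattice calculation of the $D^*K$ phase shift about 30~MeV above threshold, would test the mechanism on which the bounds rest.

\end{document}
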